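# A short proof of the linear Lusin–Lipschitz estimate for planar autonomous BV flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonicatto and Marconi proved that the flow of a bounded, compactly supported, divergence-free BV vector field on the plane is $C(1+t)$-Lipschitz outside a set of arbitrarily small measure. We give a short proof by an a priori estimate for smooth fields. It uses no structure theory for level sets of nonsmooth functions, no decomposition of the Hamiltonian, and no fine properties of BV functions. It also gives an explicit constant.

## 1. Introduction

A *regular Lagrangian flow* of a bounded field $b:\mathbb R^2\to\mathbb R^2$ is a measurable map $(t,x)\mapsto X_t(x)$, $t\ge0$, with two properties. For a.e. $x$, the curve $t\mapsto X_t(x)$ is a Lipschitz solution of $\dot z=b(z)$ starting at $x$. For some constant $M$ and all $t$, we have $(X_t)_\#\mathscr L^2\le M\mathscr L^2$.

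We write $|E|$ for Lebesgue measure on the line or the plane, and use the Euclidean norm on matrices.

**Theorem 1** (Bonicatto–Marconi [BM]). *Let $b\in BV(\mathbb R^2;\mathbb R^2)$ be bounded, compactly supported and divergence-free, and let $X$ be its regular Lagrangian flow. For every $\varepsilon>0$ there are a constant $C=C(\varepsilon,b)$ and a set $B$ with $|B|\le\varepsilon$ such that*
$$\operatorname{Lip}\big(X_t|_{\mathbb R^2\setminus B}\big)\le C(1+t)\qquad\text{for all }t\ge0 .$$

### Previous results

For $W^{1,p}$ fields with $p>1$, in any dimension, Crippa and De Lellis [CD] proved a Lusin–Lipschitz estimate that grows exponentially in time. For nearly incompressible BV fields, Bianchini and De Nitti [BD] proved the weaker property of differentiability in measure.

The only proof of Theorem 1 that I know of is the original one. It writes $b=\nabla^\perp H$ and works directly with the nonsmooth Hamiltonian $H$. It relies on the Morse–Sard and level-set theorems of Bourgain, Korobkov and Kristensen [BKK], and on the decomposition of $H$ into monotone functions of Bianchini and Tonon [BT]. It then uses polygonal approximation to construct a monotone bi-Lipschitz correspondence between large parts of two level curves.

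For *continuous* BV fields there is a shorter argument, due to Marconi [M, Lemma 3.2]; see also Bruè, Coti Zelati and Marconi [BCM, §2.3]. It covers a compact set of regular levels by finitely many balls in which $b$ has almost constant direction. Such a covering need not exist for a general BV field.

### What is new

The main contribution is the proof. It treats smooth fields and passes to the limit only at the end. Three observations replace the machinery above.

1. The oscillation of $\log|b|$ on a closed orbit is at most the time integral of $|Db|$ over one period. This replaces [BKK].
2. The $|Db|$-mass on one side of the orbit through $x$ is monotone in $x$ along every segment transversal to $b$. This replaces [BT].
3. Green's formula compares the travel times on two orbits as soon as they are joined by two short segments. This replaces the correspondence between level curves.

The proof also makes the constant explicit, which the argument of [BM] does not. Put
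$$\kappa(\delta)=\int_{\{b\neq0\}}\min\{1,\delta/|b|\}\,dx .$$

**Theorem 2.** *Let $b$ be as in Theorem 1, with $|b|\le1$ and $|Db|(\mathbb R^2)\le V$, where $V>0$. Let $\varepsilon>0$ and $0<\delta\le1$ satisfy $\kappa(\delta)\le\varepsilon$, and set*
$$L(t)=\frac1{\delta^{2}}\exp\Big(\frac{9V^2}{\varepsilon\delta^2}\Big)\Big(73+\frac{6Vt}{\varepsilon\delta}\Big).\tag{1}$$
*There is a set $B$ with $|B|\le56\,\varepsilon$ such that $\operatorname{Lip}(X_t|_{\mathbb R^2\setminus B})\le\sqrt2\,L(t)$ for all $t\ge0$.*

Theorem 1 follows at once. Rescaling time gives $|b|\le 1$, and $\kappa(\delta)\to0$ as $\delta\to0$ by dominated convergence.

The constant thus depends on $b$ only through its supremum, its total variation and the function $\kappa$. For example, if $|b|^{-q}$ is integrable on $\{b\ne0\}$ for some $q\in(0,1]$, then Theorem 1 holds with $\log C=O(\varepsilon^{-1-2/q})$ as $\varepsilon\to0$. I do not claim a bound independent of $\kappa$.

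Several ideas are borrowed. From [BM] come the plan of bounding the separation of two orbits by the $|Db|$-mass between them, the slicing by parallel segments, and the use of a one-dimensional maximal function to control that mass. Comparing periods by Green's formula is classical; see [BCM, §2.2]. The last step of Section 4 is modelled on the classical passage from approximate partial derivatives to approximate differentiability [F, 3.1.4].

### Tools

We use these textbook results: Sard's theorem for $C^\infty$ functions, the area and coarea formulas, Green's formula, the Jordan–Schoenflies theorem for piecewise smooth curves, and Mazur's lemma. We also use the following two facts.

**(HL)** *The Hardy–Littlewood inequality on the line.* Let $\nu$ be a finite positive measure on $\mathbb R$ and let $K>0$. The union of all nondegenerate compact intervals $J$ with $\nu(J)>K|J|$ has measure at most $2\nu(\mathbb R)/K$.

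**(WP)** *Well-posedness of the flow* (Ambrosio [A, §6]). For $b$ as in Theorem 1, a regular Lagrangian flow exists, and any two have the same trajectory for a.e. initial point. If $X^n$ are the flows of the mollifications of $b$, then $\sup_{0\le t\le\tau}|X^n_t-X_t|\to0$ in $L^1_{\rm loc}$ for every $\tau>0$.

Fact (WP) is purely qualitative and is used only in Section 4.

## 2. Two orbits of a smooth field

In Sections 2 and 3 we assume
$$H\in C_c^\infty(\mathbb R^2),\qquad b=(\nabla H)^\perp,\qquad |b|\le1,\qquad \int|Db|\le V,$$
where $(v_1,v_2)^\perp=(-v_2,v_1)$. We write $\mu(E)=\int_E|Db|\,dx$.

Call a point $x$ *regular* if $H(x)$ is a regular value of $H$. The regular points form an open set. The orbit $\gamma_x$ of a regular point is a component of the compact one-dimensional manifold $\{H=H(x)\}$. It is therefore a smooth Jordan curve, traversed periodically.

For a regular value $h$, let
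$$m(h)=\int_{\{H=h\}}\frac{|Db|}{|b|}\,d\mathscr H^1 .$$
For a critical value $h$, let $m(h)=\infty$.

**Lemma 3.** *We have $\int_{\mathbb R} m\le V$. If $x$ is regular, then $|b|\ge|b(x)|\,e^{-m(H(x))}$ on $\gamma_x$.*

*Proof.* The first claim follows from Sard's theorem and the coarea formula. For the second, $\frac d{dt}b(X_t(x))=(Db\,b)(X_t(x))$, so
$$\Big|\frac d{dt}\log|b(X_t(x))|\Big|\le|Db|(X_t(x)).$$
The integral of the right side over one period is $\int_{\gamma_x}|Db|/|b|\,d\mathscr H^1\le m(H(x))$. ∎

For regular $x$, the curve $\gamma_x$ divides the sphere $\mathbb R^2\cup\{\infty\}$ into two open discs. Let $W_x$ be the one out of which $\nabla H$ points along $\gamma_x$, and define
$$F(x)=\mu(W_x)\in[0,V].$$
The function $F$ is continuous on the set of regular points, because nearby orbits foliate a tubular neighbourhood of $\gamma_x$.

Call a segment $[x,y]$ *ascending* if $x$ and $y$ are regular and $\nabla H\cdot(y-x)>0$ on all of $[x,y]$.

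**Lemma 4.** *If $[x,y]$ is ascending, then $\overline{W_x}\subset W_y$. Hence $A=W_y\setminus\overline{W_x}$ is an annulus in the sphere, bounded by $\gamma_x$ and $\gamma_y$. It contains the open segment $(x,y)$, and $F(y)-F(x)=\mu(A)\ge0$.*

*Proof.* Since $H$ increases strictly along the segment, the segment meets $\gamma_x$ only at $x$. It leaves $x$ on the side into which $\nabla H$ points, so $(x,y]$ lies outside $\overline{W_x}$. In the same way, $[x,y)\subset W_y$.

The connected set $\gamma_y$ misses $\gamma_x$ and contains $y$, so it lies outside $\overline{W_x}$. Thus the connected set $\overline{W_x}$ misses $\gamma_y$. It contains $x$, so it lies in $W_y$. ∎

The next lemma is the main estimate. The field is allowed to vanish between the two orbits.

**Lemma 5.** *Let $[x,y]$ be ascending, and suppose $|b|\ge c>0$ on $\gamma_x\cup\gamma_y$. Let $T$ be the minimal period of $x$. Then for all $t\ge0$,*
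$$|X_t(x)-X_t(y)|\le\Big(73+\frac{2t}T\Big)\rho,\qquad\text{where}\quad \rho=\frac{|x-y|+F(y)-F(x)}{c^2}.$$

*Proof.* Write $\alpha(t)=X_t(x)$, $\beta(t)=X_t(y)$, $d(t)=|\alpha(t)-\beta(t)|$ and $r=|x-y|$. Let $T'$ be the minimal period of $y$, and let $A$ be the annulus of Lemma 4. Note that $c\le1$ and $\rho=(r+\mu(A))/c^2$.

The gradient $\nabla H$ points into $A$ on $\gamma_x$ and out of $A$ on $\gamma_y$. So the oriented boundary of $A$ is $\beta|_{[0,T']}-\alpha|_{[0,T]}$.

*Step 1: a field that measures time.* Let
$$w=\frac{b}{\max\{|b|,c\}^2}.$$
The map $v\mapsto v/\max\{|v|,c\}^2$ is bounded by $1/c$ and is $c^{-2}$-Lipschitz. Hence $w$ is Lipschitz, and
$$|w|\le 1/c,\qquad|\operatorname{curl}w|\le2|Db|/c^2\quad\text{a.e.}$$
Since $w$ has compact support, Green's formula applies to it also on regions containing $\infty$.

On both orbits $w\cdot b=1$, so the line integral of $w$ along an arc of either orbit is the elapsed time. Green's formula on $A$ gives
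$$|T-T'|\le2\mu(A)/c^2\le2\rho.\tag{2}$$

*Step 2: at most times, a short segment joins $\alpha(t)$ to $\gamma_y$.* For $e\in\{\pm e_1,\pm e_2\}$ let
$$E_e=\{t\in(0,T):\ \partial_eH(\alpha(t))>c/2\}.$$
These four sets cover $(0,T)$. Fix $e$. For $t\in E_e$, the ray from $\alpha(t)$ in direction $e$ enters the open set $Q=A\setminus[x,y]$. Let $\sigma_t$ be its maximal initial open piece contained in $Q$. Call $t\in E_e$ *bad* if
$$\int_{\sigma_t}|Db|\,d\mathscr H^1>\frac c4\qquad\text{or}\qquad\sigma_t\text{ ends on }[x,y],$$
and *good* otherwise. The length of $\sigma_t$ is lower semicontinuous in $t$, so the bad times form a Borel set.

Consider a line $\ell$ parallel to $e$. The pieces $\sigma_t$ lying on $\ell$ are distinct components of $\ell\cap Q$. At most one of them ends on $[x,y]$, because $\ell\cap[x,y]$ is connected and disjoint from $Q$. So the number of bad $t$ with $\alpha(t)\in\ell$ is at most
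$$\frac4c\int_{\ell\cap A}|Db|\,d\mathscr H^1+\mathbf 1_{\{\ell\cap[x,y]\neq\emptyset\}} .$$
Integrate this over all such lines. Since $\frac d{dt}\,\alpha(t)\cdot e^\perp=\partial_eH(\alpha(t))>c/2$ on $E_e$, the one-dimensional area formula gives
$$\frac c2\,\big|\{t\in E_e:\ t\text{ is bad}\}\big|\le\frac4c\,\mu(A)+r .$$
The bad times in $E_e$ therefore have measure at most $8\rho$.

If $t$ is good, then $\partial_eH>c/4$ along $\sigma_t$, because $|\partial_e^2H|\le|Db|$. So $\sigma_t$ is bounded and cannot end on $\gamma_x$. It does not end on $[x,y]$ either, so it ends at $\beta(s)$ for some $s\in(0,T')$. Since $H(y)-H(x)\le r$, its length is at most $4r/c$.

*Step 3: comparing the two times.* Let $t$ be good. The disjoint segments $[x,y]$ and $\overline{\sigma_t}$ cut the annulus $A$ into two pieces. One of them has oriented boundary
$$[x,y]+\beta|_{[0,s]}-\sigma_t-\alpha|_{[0,t]}.$$
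Green's formula for $w$ on this piece gives
$$|t-s|\le\frac1c\Big(r+\frac{4r}c\Big)+\frac{2\mu(A)}{c^2}\le5\rho .$$
Hence $d(t)\le|\alpha(t)-\beta(s)|+|s-t|\le9\rho$.

*Step 4: all times.* Taking the four directions together, $d\le9\rho$ on $[0,T]$ outside a set of measure at most $32\rho$. Also $d(0)\le\rho$, and $d$ is $2$-Lipschitz. Thus $d\le 9\rho+64\rho=73\rho$ on $[0,T]$.

Finally, $\alpha(t+T)=\alpha(t)$ and $\beta(t+T)=\beta(t+T-T')$. By (2), $d(t+T)\le d(t)+2\rho$ for all $t$. Iterating this proves the lemma. ∎

## 3. The estimate along lines

**Proposition 6.** *Let $\varepsilon>0$ and $0<\delta\le1$, and define $L(t)$ by (1). There is a Borel set $N$ with $|N|\le\varepsilon$ and the following property. If $x,y\notin N$ lie on the same horizontal line and $|\partial_1H(x)|>2\delta$, then*
$$|X_t(x)-X_t(y)|\le L(t)\,|x-y|\qquad\text{for all }t\ge0.\tag{3}$$

*Proof.* Put $\eta=\varepsilon\delta/(3V)$ and $\Lambda=V/(\delta\eta)$, so that
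$$L(t)=\delta^{-2}e^{3\Lambda}(73+2t/\eta).$$

On a horizontal line $\ell$, call a component $I$ of $\ell\cap\{|\partial_1H|>\delta\}$ a *window* if it contains a point where $|\partial_1H|>2\delta$. At both ends of a window $|\partial_1H|=\delta$, so $\int_I|Db|\ge2\delta$. Hence $\ell$ contains at most $\frac1{2\delta}\int_\ell|Db|$ windows.

From each window $I$ remove the following points $x$.

* **(a)** Those at distance at most $\eta$ from an end of $I$. They have measure at most $2\eta$.

* **(b)** Those with $m(H(x))>\Lambda$; this includes all non-regular points. On $I$ the function $H$ is monotone with $|\partial_1H|>\delta$, so $\int_I m\circ H\le V/\delta$ by Lemma 3. These points therefore have measure at most $V/(\delta\Lambda)=\eta$.

* **(c)** The regular $x$ such that $|F(x)-F(y)|>\Lambda|x-y|$ for some regular $y\in I$. By Lemma 4, $F$ is monotone on the regular points of $I$. Extend it to a monotone function $I\to[0,V]$ and apply (HL) to its variation measure. These points have measure at most $2V/\Lambda\le2\eta$.

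Let $N$ be the set of all removed points. It is Borel: the union of all windows is open in the plane, and within it (a) is a closed condition, (b) is Borel, and (c) is open by continuity of $F$. By Fubini's theorem,
$$|N|\le5\eta\cdot\frac V{2\delta}\le\varepsilon .$$

Now let $x\ne y$ be as in the statement, and let $I$ be the window containing $x$.

If $y\notin I$, then $|x-y|\ge\eta$ by (a). Hence
$$|X_t(x)-X_t(y)|\le|x-y|+2t\le(1+2t/\eta)|x-y|,$$
which implies (3).

If $y\in I$, then $[x,y]$ is ascending, after exchanging $x$ and $y$ if necessary. By (b) and Lemma 3, we have $|b|\ge c:=\delta e^{-\Lambda}$ on both orbits. By (c),
$$\rho\le(1+\Lambda)c^{-2}|x-y|\le\delta^{-2}e^{3\Lambda}|x-y| .$$
The closed curve $\gamma_x$ crosses the horizontal line transversally at $x$, so it meets this line at another point. That point is outside $I$, since $H$ is injective on $I$. By (a) and $|b|\le1$, the period of $x$ is therefore at least $\eta$. Lemma 5 now gives (3). ∎

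## 4. Proof of Theorem 2

Fix a Borel representative of $b=(b_1,b_2)$.

*Step 1: choice of axes.* For $v\ne0$, the proportion of unit vectors $e$ with $|v\cdot e|\le2\delta$ is
$$\tfrac2\pi\arcsin\min\{1,2\delta/|v|\}\le2\min\{1,\delta/|v|\}.$$
By averaging over rotations, we can choose the coordinate axes so that the set
$$S=\{b\ne0,\ \min(|b_1|,|b_2|)\le2\delta\}$$
has measure at most $4\kappa(\delta)\le4\varepsilon$.

*Step 2: passing to the limit.* The mollifications $b^n$ of $b$ are smooth, compactly supported and divergence-free. So $b^n=(\nabla H^n)^\perp$ with $H^n\in C_c^\infty(\mathbb R^2)$. They satisfy $|b^n|\le1$ and $\int|Db^n|\le V$. By (WP), after passing to a subsequence, for a.e. $x$ we have
$$b^n(x)\to b(x)\qquad\text{and}\qquad X^n_t(x)\to X_t(x)\ \text{ for all }t\ge0.\tag{4}$$

Let $N_n$ be the set given by Proposition 6 for $b^n$. The functions $\mathbf 1_{N_n}$ are bounded in $L^2$. By weak compactness and Mazur's lemma, there are convex combinations $f_k$ of $\{\mathbf 1_{N_n}:n\ge k\}$ that converge a.e. to a function $f\geq 0$. By Fatou's lemma, $\int f\le\varepsilon$.

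Let $P$ be the union of $\{f\ge1/2\}$ and a null set outside which (4) holds and $f_k\to f$. Then $|P|\le2\varepsilon$.

If $x,y\notin P$, then $f_k(x)+f_k(y)<1$ for all large $k$. For each such $k$, some $n\ge k$ satisfies $\mathbf 1_{N_n}(x)+\mathbf 1_{N_n}(y)<1$. So $x,y\notin N_n$ for infinitely many $n$. Recall that $\partial_1H^n=b^n_2$, and pass to the limit in Proposition 6 along these $n$. We find that $X$ satisfies (3) whenever $x,y\notin P$ lie on the same horizontal line and $|b_2(x)|>2\delta$.

In the same way there is a set $P'$ with $|P'|\le2\varepsilon$ such that (3) holds whenever $x,y\notin P'$ lie on the same vertical line and $|b_1(x)|>2\delta$.

*Step 3: the zeros of $b$.* Redefining $X_t(x)$ to be $x$ on $\{b=0\}$ gives another regular Lagrangian flow, with $M+1$ in place of $M$. By uniqueness, a.e. zero of $b$ is fixed by $X$ for all time.

Let $B_0$ be a Borel set with $|B_0|\le8\varepsilon$ that contains $S$, $P$, $P'$ and the zeros of $b$ that are not fixed. Then:

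> (3) holds for all $x,y\notin B_0$ on a common horizontal or vertical line.

Indeed, if $b(x)=b(y)=0$, both points are fixed, and $L(t)\ge1$. Otherwise both components of $b$ exceed $2\delta$ in modulus at one of the two points, and Step 2 applies.

*Step 4: from lines to the plane.* Let $B$ consist of $B_0$ and all points $(x_1,x_2)$ such that
$$|\{a\in J:\ (a,x_2)\in B_0\}|>|J|/3$$
for some compact interval $J\ni x_1$. Intervals with rational endpoints suffice, so $B$ is Borel. Applying (HL) on each horizontal line gives
$$|B|\le|B_0|+6|B_0|\le56\,\varepsilon .$$

Let $x,y\notin B$. If $x_1=y_1$, Step 3 gives (3). Otherwise let $J$ be the interval with endpoints $x_1$ and $y_1$. Each of the conditions $(a,x_2)\in B_0$ and $(a,y_2)\in B_0$ holds on at most a third of $J$. Choose $a\in J$ for which neither holds, and apply Step 3 to the three legs of the path
$$x\to(a,x_2)\to(a,y_2)\to y .$$
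For all $t\ge0$ we obtain
$$|X_t(x)-X_t(y)|\le L(t)\big(|x_1-y_1|+|x_2-y_2|\big)\le\sqrt2\,L(t)\,|x-y| .$$
This proves Theorem 2, and hence Theorem 1. ∎
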